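\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}

\begin{document}

\title[Overtwisted open books and their covers]{Fractional Dehn Twists, Overtwisted Open Books, and Their Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional Dehn twist, open book, right-veering, universally tight, translation distance}

\begin{abstract}
A pseudo-Anosov open book with connected binding, $n$ boundary prongs, and fractional Dehn twist coefficient $k/n$ is overtwisted if $k\le0$ and universally tight if $k\ge2$. We study the case $k=1$. We construct right-veering, overtwisted open books with connected binding and arbitrarily large translation distance, answering a question of Etnyre and Li. We then prove a converse to the theorem of Colin and Honda: if the flat structure of $\psi$ contains a certain polygon, then all high powers of $\psi$ with $k=1$ are virtually overtwisted. When $\psi$ has no interior singularities the polygon always exists, and universal tightness is decided for all but finitely many Dehn fillings of the mapping torus.
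\end{abstract}

\maketitle

\section{Introduction}

Let $h$ be a homeomorphism of a compact oriented surface $F$ that fixes $\partial F$ pointwise, and let $\xi_h$ be the contact structure supported by the open book $(F,h)$. If $\partial F$ is connected and $h$ is pseudo-Anosov with $n$ prongs at the boundary, its fractional Dehn twist coefficient is $c(h)=k/n$ for an integer $k$. Honda, Kazez, and Mati\'c \cite{HKM1} showed that $h$ is right-veering exactly when $k\ge1$, and that $\xi_h$ is overtwisted when $k\le0$. Colin and Honda \cite{CH} showed that $\xi_h$ is universally tight when $k\ge2$. This paper is about the value that is left, $k=1$.

Honda, Kazez, and Mati\'c conjectured that a right-veering open book which does not destabilize is tight. Lekili \cite{Le}, Lisca \cite{Li}, and Ito and Kawamuro \cite{IK2} gave counterexamples on the four-holed sphere, and Park \cite{Pa} has recently found many more overtwisted, right-veering monodromies on that surface. Kazez and Roberts \cite{KR} built overtwisted, right-veering, pseudo-Anosov examples with connected binding in $S^3$, and proposed them as further counterexamples. A stabilization moves some arc to a disjoint arc, so Etnyre and Li \cite[Question~1.6]{EL} suggested a repair. They asked whether a right-veering monodromy must be tight if it moves every essential arc far enough in the arc complex.

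Section~\ref{criterion} sets up the test for overtwistedness that we use throughout. It belongs to the open book foliation method of Ito and Kawamuro \cite{IK1,IK2}, and is a form of their twist left-veering criterion \cite{IK3}. Wand's overtwisted regions \cite{Wa} are closely related.

In Section~\ref{distance} we answer the question of Etnyre and Li negatively. Theorem~\ref{far} gives, on every surface of genus at least five with connected boundary, overtwisted right-veering pseudo-Anosov maps of arbitrarily large translation distance.

Sections~\ref{polygons} and~\ref{powers} contain the main result, Theorem~\ref{main}. We define a \emph{prong polygon} in the flat structure of a pseudo-Anosov map $\psi$. The simplest one is an empty rectangle with two opposite corners at the boundary. We prove that a prong polygon forces an overtwisted disc in a finite cover, for every sufficiently high power of $\psi$ with matching twist coefficients. The boundary need not be connected. Rectangles of this kind are the edges of the veering triangulation \cite{Ag,Gu}, and Fried \cite{Fr} used rectangles to build surfaces transverse to Anosov flows. Ito and Kawamuro \cite{IK4} earlier used coverings of open books to detect virtual overtwistedness.

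Section~\ref{applications} combines this with the theorem of Colin and Honda. If $F$ has genus $g$ and connected boundary, $\psi$ has no interior singularities, and $h$ is freely isotopic to a high power of $\psi$, then
\[
\xi_h\text{ is universally tight}\quad\Longleftrightarrow\quad c(h)>\frac1{4g-2}.
\]
In particular, this applies to every pseudo-Anosov map in genus one. Some hypothesis on $\psi$ is needed, because $c(h)=1$ implies universal tightness even when $k=n=1$ \cite{HKM2}. We do not prove that the absence of a prong polygon implies universal tightness, so with interior singularities our classification is incomplete.

\section{Left moves}\label{criterion}

The manifold $M$ of the open book $(F,h)$ is obtained from $F\times[0,1]$ by identifying $(x,1)$ with $(h(x),0)$ and collapsing the boundary. Left and right at a point of $\partial F$ are as seen when looking into $F$. We take $h$ to be the identity near $\partial F$.

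\begin{definition}
Fix distinct points $v_1,\dots,v_m\in\partial F$. A \emph{system} is a tuple $(a_1,\dots,a_m)$ of disjoint properly embedded arcs, with $a_i$ starting at $v_i$, considered up to isotopy fixing endpoints. A \emph{left move} replaces one arc $a_i$ by an arc that meets the system only at $v_i$ and leaves $v_i$ to the left of $a_i$.

A \emph{based polygon} is an embedded disc $R\subset F$ that meets $\partial F$ in exactly $2m$ points $v_1,w_1,\dots,v_m,w_m$, listed clockwise around $\partial R$. Write $a_i$ for the side from $v_i$ to $w_i$, and $a_i'$ for the side from $v_i$ to $w_{i-1}$, with indices mod $m$. These form systems $A=(a_i)$ and $A'=(a_i')$, and $a_i'$ leaves $v_i$ to the right of $a_i$.
\end{definition}

\begin{prop}\label{OT}
If, for some based polygon, $h(A)$ is obtained from $A'$ by a nonempty sequence of left moves, then $\xi_h$ is overtwisted.
\end{prop}

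\begin{proof}
We build a surface $\Delta\subset M$ by describing its intersections with the pages. Let $W$ be the set of terminal points of all arcs in the sequence. Each page will contain a system, together with a short arc from each unused point of $W$ to a free end in the interior of the page. Orient all arcs away from $W$.

Begin at $t=0$ with $h(A)$, and undo the left moves one at a time. Suppose the current arc $b$ at $v_i$ is to be replaced by an arc $a$ on its right. Push the free end of the short arc at the terminal point of $a$ along $a$ until it is near $v_i$. Bend it back alongside $b$, and join it to $b$ by a band. This saddle produces $a$ and an arc with a free end, which we retract. The band lies on the right of $b$ as seen from $v_i$, hence on the left of the oriented arc.

After reaching $A'$, pass to $A$ by $m-1$ saddles inside $R$. The first replaces the arcs joining $v_1$ to $w_m$ and $v_2$ to $w_1$ by arcs joining $v_1$ to $w_1$ and $v_2$ to $w_m$. The next does the same with this last arc and $a_3'$, and so on. These bands lie on the right of the oriented arcs.

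At $t=1$ we have $A$, so the arcs sweep out an embedded surface $\Delta$. It is connected, because the last $m-1$ saddles join all the $v_i$, and each point of $W$ is at some time joined to some $v_i$. The free ends trace out its boundary, a nonempty closed braid.

Orient $\Delta$ by the direction of the arcs followed by $\partial_t$. Then the braid is positively oriented, the points of $W$ are positive elliptic points of the open book foliation, and the $v_i$ are negative ones. The positive normal of $\Delta$ points to the right of the oriented arcs. Hence the saddles that undo left moves are positive, and the saddles in $R$ are negative. With $e_\pm$ and $h_\pm$ the numbers of elliptic and hyperbolic points of each sign, \cite{IK1} gives
\[
sl(\partial\Delta,[\Delta])=-(e_+-e_-)+(h_+-h_-),\qquad \chi(\Delta)=e_++e_--h_+-h_-.
\]
Here $e_-=m$ and $h_-=m-1$, so $sl(\partial\Delta,[\Delta])=-\chi(\Delta)+2$. This violates the Bennequin--Eliashberg inequality \cite{El}.
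\end{proof}

\section{Large translation distance}\label{distance}

\begin{thm}\label{far}
Let $F$ have genus $g\ge5$ and connected boundary. For every $D$ there is a right-veering pseudo-Anosov map $h$ of $F$ such that $\xi_h$ is overtwisted and $h$ moves every vertex of the curve graph a distance at least $D$.
\end{thm}

\begin{proof}
\emph{A first map.} Start with a square $R$, labelled as a based polygon with $m=2$. Join $a_1$ to $a_2$ by a band and $a_1'$ to $a_2'$ by another band, forming a one-holed torus. Connect the interiors of the two bands by a tube, and add $g-2$ further handles to one of them. The result is $F$. The closure $E$ of $F\setminus R$ is connected and has genus $g-2\ge3$. The corners occur along $\partial F$ in the order $v_1,w_1,v_2,w_2$ from left to right.

Choose three arcs with disjoint interiors.
\begin{itemize}
\item $b_1$ crosses $R$ from $v_1$ to $a_2$, and continues in $E$ to $w_1$.
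\item $b_2$ crosses $R$ from $v_2$ to $a_1$, and continues in $E$ to $w_2$.
\item $b$ crosses $R$ from $v_1$ to $a_2$ between $b_1$ and $a_1'$, and continues in $E$ to a new point of $\partial F$.
\end{itemize}
Since $E$ has genus at least three, we can do this so that the three arcs together do not separate $E$. Put $B=(b_1,b_2)$. Then
\[
A'=(a_1',a_2')\longrightarrow(b,a_2')\longrightarrow(b,b_2)\longrightarrow B
\]
is a sequence of left moves. The systems $A$ and $B$ have the same endpoints, and neither separates $F$. So there is a homeomorphism $f_0$, fixing $\partial F$, with $f_0(A)=B$.

\emph{Maps that preserve the criterion.} Call $\phi$ \emph{admissible} if $\phi(A)$ is obtained from $A$ by a possibly empty sequence of left moves. Admissible maps are closed under composition. If $\phi$ is admissible, then $\xi_{f_0\phi}$ is overtwisted by Proposition~\ref{OT}.

Let $Z$ be $F$ cut along $A$. It has genus $g-2$ and three boundary components. Every map supported in $Z$ is admissible. One such map is the product $T$ of the positive Dehn twists parallel to the three components of $\partial Z$.

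Choose disjoint simple closed curves $\gamma_1,\gamma_2$ such that $\gamma_i$ crosses $a_i$ once and misses the other arc of $A$. The arc $T_{\gamma_i}^{-1}(a_i)$ can be drawn with interior disjoint from $A$, and it lies to the left of $a_i$ at both ends. It is reached from $a_i$ by two left moves: first to a parallel copy whose terminal point has been slid slightly to the left, and then to the arc itself. Thus $T_{\gamma_i}^{-1}$ is admissible.

Finally choose a curve $\gamma_0\subset Z$ such that $\gamma_0,\gamma_1,\gamma_2$ fill $F$. The image of a nonseparating curve under a high power of a pseudo-Anosov map of $Z$ will do. Then
\[
f=T_{\gamma_0}T_{\gamma_1}^{-1}T_{\gamma_2}^{-1}
\]
is admissible, and it is pseudo-Anosov by \cite{Pe}. So for all positive $s,s',L$, the map
\[
h=f_0\,T^{s}f^{L}\,T^{s'}
\]
supports an overtwisted contact structure.

\emph{The twist coefficient.} Fix a boundary line of the universal cover of $F$. Order the arcs that start on this line and end on other lines from left to right, according to the line on which they end. Each mapping class has a lift fixing our line pointwise. This lift preserves the order, and its translation number is the fractional Dehn twist coefficient.

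The lifts of the four endpoints of $A$ cut the line into segments $\sigma_j$, $j\in\mathbb Z$, numbered from left to right. Say that an arc has \emph{type $j$} if it starts on $\sigma_j$ and is a lift of an essential arc of $Z$. We need three facts. All choices are made periodically in $j$, with period four.
\begin{enumerate}
\item If $r$ and $r^*$ have type $j$, then $T^s(r)\ge r^*$ for all large $s$. Indeed, both arcs cross the lift of the twisting curve that runs along $\sigma_j$, and $T^s(r)$ converges to the right endpoint of that lift.
\item There is an arc $r_j$ of type $j$ with $f(r_j)\ge r_j$. Take it disjoint from $\gamma_1\cup\gamma_2$, which is possible because $Z$ cut along these curves is connected and has positive genus. Then $f(r_j)=T_{\gamma_0}(r_j)\ge r_j$.
\item There are arcs $p_j,q_j$ of type $j$ with $f_0(q_j)\ge p_{j+1}$.
\end{enumerate}
For (3) we need, at each endpoint of $A$, an essential arc $p$ of $F\setminus A$ starting on the right of $A$, and an essential arc $q^*\ge p$ of $F\setminus B$ starting on the left of $B$. We then put $q=f_0^{-1}(q^*)$. At $w_i$, one arc serves as both $p$ and $q^*$: it starts between $a_i$ and $b_i$ and goes around a handle of $E\setminus B$. At $v_i$, let $p$ be the diagonal of $R$. Let $q^*$ cross $R$ between this diagonal and $b_i$, and continue in $E\setminus B$ around a handle to $\partial F$.

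By (1), for all large $s,s'$ we have $T^{s'}(p_j)\ge r_j$ and $T^s(r_j)\ge q_j$. For every $L$, it follows that
\[
h(p_j)\ge f_0T^sf^L(r_j)\ge f_0T^s(r_j)\ge f_0(q_j)\ge p_{j+1}.
\]
Hence $c(h)\ge1/4$.

\emph{The distance.} The curve graph is Gromov hyperbolic, and $f$ acts on it loxodromically \cite{MM}, with attracting and repelling points $\lambda^+$ and $\lambda^-$. The map $h$ is conjugate to $uf^L$, where $u=T^{s'}f_0T^s$. The laminations $T^s(\lambda^+)$ are distinct, so we may fix large $s,s'$ with $u(\lambda^+)\ne\lambda^-$. Then the stable translation length of $uf^L$ tends to infinity with $L$, as it does for any such pair of isometries of a hyperbolic space. For large $L$, therefore, $h$ is pseudo-Anosov and moves every curve at least $D$. Since $c(h)>0$, it is right-veering \cite{HKM1}.
\end{proof}

An essential arc $a$ determines essential curves in the boundary of a neighborhood of $a\cup\partial F$, and disjoint arcs determine curves a uniformly bounded distance apart. So the maps of Theorem~\ref{far} also have arbitrarily large translation distance on essential arcs, whether or not endpoints are held fixed. This answers \cite[Question~1.6]{EL}. For large $D$, none of these open books destabilizes.

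\section{Prong polygons}\label{polygons}

Let $\psi$ be a pseudo-Anosov map of a punctured surface, fixing each puncture. Give the surface its invariant singular flat metric, with the horizontal direction expanded by $\psi$. Let $S$ be the compact surface obtained by replacing each puncture by its circle of directions. Then $\psi$ acts on $S$.

We call the boundary lines of the universal cover $\widetilde S$ \emph{punctures}. Collapsing each of them to a point gives a CAT(0) space $Y$. Let $G$ be the group of all lifts to $\widetilde S$ of powers of $\psi$, and let $\deg\colon G\to\mathbb Z$ record the power. Then $G$ is the fundamental group of the mapping torus $X$ of $\psi$, and $\ker(\deg)=\pi_1S$. The stabilizer $P_v$ of a puncture $v$ is isomorphic to $\mathbb Z^2$.

The line $v$ is the set of directions at the corresponding point of $Y$, and we order it from left to right. Let $\theta_v\colon\widetilde S\to v$ send each point to the initial direction of the geodesic from $v$ to it. This map is continuous. The horizontal and vertical directions alternate along $v$:
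\[
\cdots<x_0<y_0<x_1<y_1<\cdots.
\]
The rays in these directions are the \emph{prongs} at $v$. A prong contains no singularity and no other puncture, so it is the whole preimage of its direction under $\theta_v$. Put
\[
Q_j(v)=\theta_v^{-1}\big((x_j,y_j)\big).
\]

Choose $d\ge1$ so that each $P_v$ contains an element $\delta_v$ of degree $d$ fixing all prongs at $v$. A direction in $(x_j,y_j)$ moves monotonically to $x_j$ under forward iteration of $\delta_v$, and to $y_j$ under backward iteration.

\begin{definition}
A \emph{prong polygon} for $\psi$ is an embedded polygon $R\subset Y$ with corners $v_1,z_1,\dots,v_m,z_m$, in clockwise order, such that:
\begin{enumerate}
\item the $v_i$ are punctures, and $R$ contains no other puncture;
\item the side $v_iz_i$ lies on a vertical prong $\ell_i$ at $v_i$, and the side $v_iz_{i-1}$ lies on a horizontal prong $\ell_i'$ at $v_i$;
\item the interior angle at each $z_i$ is $\pi/2$.
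\end{enumerate}
The angle at $v_i$ is then $(k_i-\frac12)\pi$ for an integer $k_i\ge1$, which we call the \emph{order} of that corner.
\end{definition}

Interior singularities are allowed inside $R$. Number the prongs at $v_i$ so that $\ell_i$ and $\ell_i'$ have directions $y_0$ and $x_{k_i}$. Set
\[
V_i=\{\theta_{v_i}<y_0\},\quad H_i=\{\theta_{v_i}>x_{k_i}\},\quad Q_i^-=Q_0(v_i),\quad Q_i^+=Q_{k_i}(v_i).
\]
Thus $Q_i^-\subset V_i$ and $Q_i^+\subset H_i$ are the sectors just outside the two sides of $R$ at $v_i$.

\begin{lemma}\label{halfplanes}
The sets $V_1,\dots,V_m$ are pairwise disjoint, and so are $H_1,\dots,H_m$. If $j\ne i$, then $v_j$ misses $V_i\cup H_i$. Moreover, the component of $V_i\cap H_{i+1}$ with corner $z_i$ lies in $Q_i^-\cap Q_{i+1}^+$ and contains a puncture.
\end{lemma}

\begin{proof}
Punctures have infinite cone angle, so the inclusion of $R$ in $Y$ is a local isometry. Hence $R$ is convex \cite[II.4.14]{BrH}, and the prongs $\ell_i,\ell_i'$ do not return to $R$ after leaving it. It follows that $R$ misses $V_i\cup H_i$, which proves the statement about $v_j$.

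Distinct vertical prongs are disjoint. So for $j\ne i$, every vertical prong at $v_j$ misses the closure of $V_i$. In particular $\ell_j$ misses the closure of $V_i$, and $\ell_i$ misses that of $V_j$. Thus $V_i\cap V_j=\emptyset$. The same argument applies to horizontal prongs and the $H_i$.

The component in question therefore meets no prong at $v_i$ and no prong at $v_{i+1}$. So it lies in the sectors that contain its points near $z_i$, namely $Q_i^-$ and $Q_{i+1}^+$. By minimality of the vertical foliation, the part of $\ell_i$ beyond $z_i$ crosses a horizontal prong coming from a puncture on its left. That puncture lies in the component.
\end{proof}

Now let $h$ be freely isotopic to $\psi^N$, with $N\ge1$. We regard $F$ as $S$ with a collar attached. The map $h$ equals $\psi^N$ on $S$ and is a shear in the collar, as in \cite[Section~2]{KR}.

For each puncture $v$, one lift of $h$ fixes the corresponding line of $\partial\widetilde F$ pointwise. Its restriction to $\widetilde S$ is an element $\mu_v\in P_v$ of degree $N$, which represents the meridian of the binding. If the boundary component under $v$ has $n$ horizontal prongs and twist coefficient $k/n$, then $\mu_v$ takes $Q_j(v)$ to $Q_{j+k}(v)$. We say that $h$ \emph{fits} the prong polygon $R$ if this integer $k$ equals $k_i$ at each $v_i$. In that case $\mu_{v_i}(Q_i^-)=Q_i^+$.

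Let $\N\lhd G$ be the subgroup generated by all the $\mu_v$, and put $K=\N\cap\pi_1S$. Then $\pi_1M=\pi_1S/K$, and the page of the universal cover of $M$ is $\overline F=\widetilde F/K$. Any two of the lifts just described differ by an element of $K$. So they all induce the same map $\bar h$ of $\overline F$, and this is the lifted monodromy.

\begin{lemma}\label{filling}
Let $\E$ be a finite union of $G$-orbits of ordered pairs of distinct punctures, and let $\Phi\subset\pi_1S$ be finite. If $N$ is large enough, depending only on $\psi$, $\E$, and $\Phi$, then:
\begin{enumerate}
\item[(a)] $\N\cap P_v=\langle\mu_v\rangle$ for every puncture $v$;
\item[(b)] if $(u,v)\in\E$, then $v\notin\N u$;
\item[(c)] if $(u,v),(u,v')\in\E$ and $v'\in\N v$, then $v'\in\langle\mu_u\rangle v$;
\item[(d)] $K\cap\Phi\subset\{1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Thurston's theorem the interior of $X$ is hyperbolic, and punctures correspond to parabolic fixed points of $G$ on $\partial\mathbb H^3$. Choose a $G$-invariant family of disjoint horoballs so small that, for each $(u,v)\in\E$, the geodesic $uv$ meets only the horoballs at $u$ and $v$. This is possible because $\E$ has finitely many orbits.

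The manifold $M$ is a Dehn filling of the $N$-fold cyclic cover of $X$. The filling slopes $\mu_v$ have degree $N$, so their lengths tend to infinity with $N$. Once these lengths exceed $2\pi$, the Gromov--Thurston construction \cite{BH} gives a negatively curved metric on $M$. It agrees with the hyperbolic metric outside the cusps, and on each filling torus it has the form $dr^2+\alpha(r)^2d\mu^2+\beta(r)^2d\lambda^2$. The cores are closed geodesics, and hence have infinite order. This proves (a).

The lifts of the cores to the universal cover of $M$ correspond to the $\N$-orbits of punctures. For $(u,v)\in\E$, take the part of $uv$ outside the horoballs and extend it radially. This gives a geodesic segment that meets the lifted cores $\N u$ and $\N v$ orthogonally. In a simply connected manifold of negative curvature, no geodesic segment is orthogonal to one geodesic line at both ends. This proves (b).

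Two geodesic lines also have at most one common perpendicular. So in the situation of (c), an element of $\N$ carries the oriented line $uv$ to $uv'$. It fixes $u$, and (c) follows from (a).

For (d), each nontrivial $\eta\in\Phi$ moves some puncture $u$. Add the orbit of $(u,\eta u)$ to $\E$ and apply (b).
\end{proof}

In particular, any given compact subset of $\widetilde S$ embeds in $\overline S=\widetilde S/K$ for large $N$, and any given finite set of punctures has distinct images.

\section{High powers}\label{powers}

\begin{thm}\label{main}
Let $R$ be a prong polygon for $\psi$. There is an $N_0$ with the following property. If $N\ge N_0$, and $h$ is freely isotopic to $\psi^N$ and fits $R$, then $\xi_h$ lifts to an overtwisted contact structure on a finite cover of $M$.
\end{thm}

\begin{proof}
We verify the hypothesis of Proposition~\ref{OT} in a cover. Write $\mu_i=\mu_{v_i}$ and $\delta_i=\delta_{v_i}$.

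\emph{The arcs.} By Lemma~\ref{halfplanes}, we can run a path from $z_i$ to a puncture $w_i$, with the rest of the path inside $Q_i^-\cap Q_{i+1}^+$. These paths lie in the disjoint sets $V_i$. A thin neighborhood of $R$ together with the paths is a disc $R^+\subset\widetilde S$. It meets $\partial\widetilde S$ in one interval on each $v_i$ and one on each $w_i$. Its other sides are arcs
\[
a_i\subset Q_i^-\ \text{ from $v_i$ to $w_i$},\qquad a_i'\subset Q_i^+\ \text{ from $v_i$ to $w_{i-1}$}.
\]

Write $N=qd+e$ with $0\le e<d$, and $\mu_i=\delta_i^q\rho_i$. The element $\rho_i\in P_{v_i}$ has degree $e$ and shifts the prongs by $k_i$. So it belongs to a finite set that does not depend on $N$, and $\rho_ia_i\subset Q_i^+$.

Choose a geodesic arc $c_i\subset Q_i^+$ from $v_i$ to a puncture $u_i$, meeting no other puncture. The function $\theta_{v_i}$ is constant on $c_i$, while its values on $a_i'$ and on $\rho_ia_i$ form compact subsets of $(x_{k_i},y_{k_i})$. After replacing $c_i$ by its image under a high power of $\delta_i$, we may assume that its direction is to the left of all of $\theta_{v_i}(a_i')$. Then choose $s_0$ so that the direction of $\delta_i^{-s_0}c_i$ is to the right of all of $\theta_{v_i}(\rho_ia_i)$, for every $i$ and every possible $\rho_i$. None of these choices depends on $N$.

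For $q>s_0$, consider the sequence of arcs
\[
a_i',\quad c_i,\quad\delta_ic_i,\quad\dots,\quad\delta_i^{\,q-s_0}c_i,\quad\mu_ia_i .
\]
Call them $b_{i,0},\dots,b_{i,J}$. They all lie in $Q_i^+$. Each is disjoint from the previous one and starts to its left.

\emph{Separation in the quotient.} We claim that for large $N$ the following hold in $\overline S$.
\begin{enumerate}
\item The disc $R^+$ embeds, and the $2m$ punctures $v_i,w_i$ have distinct images.
\item For each $t$, the $2m$ arcs $b_{i,t},b_{i,t+1}$, $1\le i\le m$, are embedded and pairwise disjoint.
\item No arc $b_{i,t}$ terminates on the image of any $v_j$.
\item For $t=0$ and for $t=J-1$, the arcs in (2) terminate on $2m$ different boundary lines.
\end{enumerate}

Statement (1) follows from Lemma~\ref{filling}. For $t=0$, the arcs $a_i'$ and $c_i$ lie in the disjoint sets $H_i$. So in $\widetilde S$ they are disjoint, and they terminate on distinct punctures other than the $v_j$. They do not depend on $N$, so Lemma~\ref{filling} gives (2)--(4) for them.

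For $t=J-1$, apply $\bar h^{-1}$, which is induced by each $\mu_i^{-1}$ and preserves every boundary line of $\overline S$. The arcs become the images of
\[
a_i\quad\text{and}\quad\rho_i^{-1}\delta_i^{-s_0}c_i .
\]
These lie in the disjoint sets $V_i$, and only finitely many such configurations occur. So the same argument applies.

The number of remaining steps grows with $N$, and they need a different argument. Put $C_i=c_i\cup\delta_ic_i$, and let $\Phi$ be the finite set of $\eta\in\pi_1S$ such that $\eta C_j$ meets $C_i$ for some $i,j$. Let $\E$ contain the orbits of the pairs $(v_i,u_i)$, the pairs $(v_i,v_j)$ with $i\ne j$, and the pairs $(v_i,\eta v_j)$ with $\eta\in\Phi$ and $\eta v_j\ne v_i$. Take $N$ large enough for Lemma~\ref{filling}. We will use the inclusions
\begin{equation}\label{sides}
\mu_i^r(Q_i^+)\subset H_i\quad(r\ge0),\qquad \mu_i^r(Q_i^+)\subset V_i\quad(r<0).
\end{equation}

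Suppose that $\kappa\delta_j^sC_j$ meets $\delta_i^sC_i$ for some $\kappa\in K$ and some $s$. Then
\[
\eta=\delta_i^{-s}\kappa\,\delta_j^s
\]
has degree zero and belongs to $\Phi$. If $i=j$, then $\eta\in K$, so $\kappa=1$ by Lemma~\ref{filling}(d).

Assume that $i\ne j$. By (b) we have $\kappa v_j\ne v_i$, so
\[
(v_i,\kappa v_j)=\delta_i^s(v_i,\eta v_j)\in\E.
\]
By (c), $\kappa v_j=\mu_i^rv_j$ for some $r$. By (a), $\mu_i^{-r}\kappa$ is a power of $\mu_j$, and comparing degrees gives $\kappa=\mu_i^r\mu_j^{-r}$. Therefore $\mu_j^{-r}\delta_j^sC_j$ meets $\mu_i^{-r}\delta_i^sC_i$. By \eqref{sides}, these two sets lie either in $H_j$ and $H_i$, or in $V_j$ and $V_i$. This contradicts Lemma~\ref{halfplanes}, and proves (2).

For (3), suppose that $\delta_i^su_i\in\N v_j$. The pair $(v_i,\delta_i^su_i)$ is in $\E$, so $j\ne i$ by (b). By (c), $v_j=\mu_i^r\delta_i^su_i$ for some $r$. Then \eqref{sides} puts $v_j$ in $V_i\cup H_i$, again contradicting Lemma~\ref{halfplanes}. The claim is proved.

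\emph{The collar.} The surface $\overline F$ is $\overline S$ with a strip attached along each boundary line. Choose a point on the outer edge of the strip at each $v_i$ and each $w_i$. Coning the boundary intervals of $R^+$ to these points gives a based polygon in $\overline F$, with systems $A$ and $A'$.

Extend each arc $b_{i,t}$ with $0<t<J$ by a straight segment to the chosen point at $v_i$, and by a product segment at its other end. Extend $b_{i,J}$ as the $i$th arc of $\bar h(A)$, straightened in the strip at $v_i$.

By (3), no terminal segment enters the strip at any $v_j$. By (4), the terminal segments of $A'$ and of $\bar h(A)$ lie in strips that no other arc of the first or last step enters. In the other steps, the terminal segments are disjoint product segments. So by (2), replacing $b_{i,t}$ by $b_{i,t+1}$ for $i=1,\dots,m$ in turn is a sequence of left moves. Doing this for $t=0,\dots,J-1$ takes $A'$ to $\bar h(A)$.

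\emph{A finite cover.} The polygon, the arcs, and the straightening isotopies lie in a compact subset of $\overline F$. The group $\pi_1M$ is residually finite, by \cite{He} and geometrization. So this compact set embeds in the quotient of $\overline F$ by a normal subgroup of finite index. That quotient is the page of an open book on a finite cover of $M$. Its monodromy is induced by $\bar h$, and it supports the lift of $\xi_h$. Proposition~\ref{OT} shows that this lift is overtwisted.
\end{proof}

\section{Applications}\label{applications}

\begin{lemma}\label{rectangle}
If $\psi$ has no interior singularities, then it has a prong polygon with $m=2$ and $k_1=k_2=1$.
\end{lemma}

\begin{proof}
Choose a puncture $v_1$, and grow a flat square with a corner at $v_1$ in the quadrant between $y_0$ and $x_1$. Every point of $Y$ lies within a bounded distance of a puncture, so the square eventually reaches a puncture $v_2$. This puncture is not on either prong through $v_1$. The rectangle with opposite corners $v_1$ and $v_2$ contains no other puncture, since its sides lie on prongs. It is the required polygon.
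\end{proof}

\begin{thm}\label{sharp}
Let $F$ have genus $g\ge1$ and connected boundary, and let $\psi$ be pseudo-Anosov with no interior singularities. There is an $N_0$ such that, for every $N\ge N_0$ and every $h$ freely isotopic to $\psi^N$, the contact structure $\xi_h$ is universally tight if and only if
\[
c(h)>\frac1{4g-2}.
\]
If $c(h)=1/(4g-2)$, then $h$ is right-veering and $\xi_h$ is overtwisted in a finite cover.
\end{thm}

\begin{proof}
The boundary has $4g-2$ prongs, so $c(h)=k/(4g-2)$. If $k\le0$, then $\xi_h$ is overtwisted \cite{HKM1}. If $k\ge2$, it is universally tight \cite{CH}. If $k=1$, then $h$ fits the rectangle of Lemma~\ref{rectangle}, and Theorem~\ref{main} applies.
\end{proof}

The same proof shows that, for any $\psi$ with connected boundary that has a prong polygon with all corners of order one, a high power is universally tight if and only if $k\ge2$. For disconnected boundary and no interior singularities, it shows that high powers with $k=1$ at every component are virtually overtwisted.

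\begin{example}
Let $F$ be a one-holed torus, and let $\psi$ have trace less than $-2$. Each odd power of $\psi$ is freely isotopic to a map $h$ with $c(h)=1/2$. Since $h$ is right-veering, $\xi_h$ is tight \cite{Ba,HKM3}. By Theorem~\ref{sharp}, it is virtually overtwisted for all but finitely many of these powers. This is the value of the twist coefficient singled out in \cite{KR}.
\end{example}

We finish by restating the result in terms of Dehn filling, the setting in which Gabai and Oertel \cite{GO} introduced these invariants. Suppose $\partial S$ is connected, and let $\mu$ be a slope on $\partial X$ other than the boundary of the fiber. Orient $\mu$ so that its degree $N$ is positive, and let $k(\mu)$ be the number of steps by which it shifts the prongs to the right. The filled manifold $X(\mu)$ has a rational open book, which supports a contact structure $\xi_\mu$ \cite{BEV}.

\begin{cor}\label{dehn}
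Suppose $\partial S$ is connected and $\psi$ has a prong polygon with all corners of order one. This holds, for example, if $\psi$ has no interior singularities. Then, for all but finitely many slopes $\mu$, the structure $\xi_\mu$ is universally tight if and only if $k(\mu)\ge2$.
\end{cor}

\begin{proof}
The $N$-fold cyclic cover of $X$ extends to an unbranched cover of $X(\mu)$. The lifted contact structure is $\xi_h$, where $h$ is freely isotopic to $\psi^N$ and $c(h)=k(\mu)/n$. So \cite{HKM1} and \cite{CH} settle all slopes with $k(\mu)\ne1$. For each $N$ there is at most one slope with $k(\mu)=1$, and Theorem~\ref{main} applies to it when $N\ge N_0$.
\end{proof}

\end{document}
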